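\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{centernot}
\usepackage{thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}

\newcommand{\s}[1]{\textup{\textsf{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\lex}{<_{\operatorname{lex}}}
\newcommand{\nto}{\centernot\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\EMR}{(\omega+\omega^*\vee\omega^*+\omega,\,4)^3}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{obs}[lemma]{Observation}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[lemma]
\newtheorem{q}{Question}
\newtheorem{problem}[q]{Problem}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\title[The Erd\H{o}s--Milner--Rado Problem for Triples]{The Erd\H{o}s--Milner--Rado Problem for Triples\\ on the Real Line and its Higher Analogues}
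\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Linear orders, partition relations, Ramsey theory, $\sigma$-scattered orders}

\begin{document}
\maketitle

We prove in \s{ZFC} that $\R\rightarrow\EMR$, answering a question asked by Erd\H{o}s, Milner and Rado in 1971. The relation holds for every linear order which is not $\sigma$-scattered, and on long enough lexicographic orders $\omega$ may be replaced by any infinite cardinal. From this we determine exactly which partition relations with exponent $3$ are satisfied by some linear order.

\section{Introduction}\label{intro:section}

\subsection{Background and main results}

By the Erd\H{o}s--Rado theorem \cite{ER}, a partition relation with finite exponent whose targets are ordinals holds for any large enough ordinal. For other targets there may be no linear order at all which satisfies the relation. Erd\H{o}s, Milner and Rado \cite{EMR} proved that for every order type $\varphi$,
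\[\varphi\nto(\omega+\omega^*,4)^3,\qquad \varphi\nto(\omega^*+\omega,4)^3,\qquad \varphi\nto(\omega+\omega^*\vee\omega^*+\omega,\,5)^3,\]
and they asked whether the last of these remains true with $4$ in place of $5$. (The notation is recalled in \S\ref{notation:subsection}.) We show that it does not. Unless stated otherwise we work in \s{ZFC}.

\begin{restatable}{thm}{mainthm}\label{main:thm}
If $L$ is a linear order which is not $\sigma$-scattered, then
\[L\rightarrow\EMR.\]
A linear order embedding neither $\omega_1$ nor $\omega_1^*$, such as a set of reals, satisfies this relation if and only if it is uncountable.
\end{restatable}

\begin{restatable}{thm}{higherthm}\label{higher:thm}
Let $\kappa$ be an infinite cardinal and let $\alpha\ge\beth_6(\kappa)$ be an ordinal. Then
\[\langle{}^\alpha2,\lex\rangle\rightarrow(\kappa+\kappa^*\vee\kappa^*+\kappa,\,4)^3.\]
\end{restatable}

Either theorem answers the question. The proof of Theorem \ref{higher:thm} is the shorter one, and it needs only \S\ref{intro:section} and \S\ref{higher:section}. It also supplies the one case missing from a complete classification. In stating this we leave out targets with fewer than four elements, which play only a trivial role.

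\begin{restatable}{cor}{trichotomy}\label{trichotomy:cor}\textnormal{\textbf{(Trichotomy)}}
Let $\chi\ge2$ be a cardinal, and for $i<\chi$ let $\T_i$ be a non-empty set of order types, each with at least four elements. Consider the relation
\[L\rightarrow\Bigl(\bigvee\T_i\Bigr)^3_{i<\chi}.\tag{$\dagger$}\]
\begin{enumerate}
\item If every $\T_i$ contains an ordinal, or every $\T_i$ contains a reverse ordinal, then $(\dagger)$ holds for some ordinal or reverse ordinal $L$.
\item If $\chi=2$, one of $\T_0,\T_1$ contains $4$, and the other contains a type $\beta+\gamma^*$ and a type $\delta^*+\xi$ for some ordinals $\beta,\gamma,\delta,\xi$, then $(\dagger)$ holds for $L=\langle{}^\alpha2,\lex\rangle$ whenever $\alpha$ is large enough.
\item If neither hypothesis holds, then $(\dagger)$ fails for every linear order $L$.
\end{enumerate}
\end{restatable}

The closest earlier positive results are of two kinds. The first kind has well-ordered targets. Erd\H{o}s and Rado \cite{ER} showed that an uncountable order embedding neither $\omega_1$ nor $\omega_1^*$ satisfies $L\rightarrow(\omega+n,4)^3$ for all $n<\omega$ (see \cite{Jones00} for a short proof). Milner and Prikry \cite{MP} proved this relation for $\omega_1$, and Jones \cite{Jones08} proved $P\rightarrow(\omega+\omega+1,4)^3$ for all partial orders with $P\rightarrow(\omega)^1_\omega$. The second kind gives up the Axiom of Choice. Motivated by \cite{EMR}, L\"ucke, Schlicht and Weinert \cite{LSW} studied relations of the present form on the orders $\langle{}^\alpha2,\lex\rangle$ in \s{ZF}, and derived positive relations for $\alpha=\omega$ from the assumption that all sets of reals have the property of Baire. We know of no earlier positive answer to the question that is compatible with Choice. For $\R$ our answer in fact holds in \s{ZF} alone; see Proposition \ref{zf:prop}.

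Our method has parallels in the work of Gardiner, Schilhan and Weinert \cite{GSW} on infinite exponents in \s{ZF}. They \emph{canonise} a monotone sequence, so that the splitting level of a pair depends on only one of its members, and they treat a sum of ordinals and reverse ordinals block by block, as a polarised problem. Our proof of Theorem \ref{higher:thm} has a similar shape, but what we canonise is the whole behaviour of a pair towards a block lying to its left. We also use their way of splitting a large set by condensing its small intervals. The other ingredients are classical: the ramification method of \cite{ER}, and the device of playing a countable block against an uncountable reservoir, familiar from \cite{BH,MP,Jones08}.

\subsection{Terminology and notation}\label{notation:subsection}

The reverse of an order type $\tau$ is $\tau^*$, the sum of order types is concatenation, and $\eta$ is the type of the rationals. For subsets $X,Y$ of a linear order, $X<Y$ means that every point of $X$ is below every point of $Y$. An order is \emph{scattered} if it does not embed $\eta$, and \emph{$\sigma$-scattered} if it is a union of countably many scattered suborders. A \emph{sign} is an element $\eps$ of $\{+,-\}$, and $-\eps$ is the other sign. The \emph{$+$-side} of a point $x$ is $\{y:y>x\}$ and its \emph{$-$-side} is $\{y:y<x\}$.

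We order ${}^\alpha2$ lexicographically. For $s\in{}^{<\alpha}2$ we write $[s]$ for the set of elements of ${}^\alpha2$ extending $s$, and $\Delta(x,y)$ denotes the longest common initial segment of distinct $x,y\in{}^\alpha 2$. As usual $\beth_0(\kappa)=\kappa$ and $\beth_{n+1}(\kappa)=2^{\beth_n(\kappa)}$.

The relation $L\rightarrow(\bigvee\T_i)^3_{i<\chi}$ says that for every $c:[L]^3\to\chi$ there are $i<\chi$ and $H\subseteq L$ such that the order type of $H$ belongs to $\T_i$ and $c$ is constantly $i$ on $[H]^3$. For $\T_0=\{\sigma,\tau\}$ and $\T_1=\{n\}$ we write $L\rightarrow(\sigma\vee\tau,n)^3$. A relation which holds for $L$ holds for every order embedding $L$. When there are two colours we call $0$ \emph{blue} and $1$ \emph{red}, and a set is blue or red if all of its triples are. We write $c(x,y,z)$ for $c(\{x,y,z\})$, whatever the order of the three points.

We use Ramsey's theorem and the following case of the Erd\H{o}s--Rado theorem \cite{ER}: for every infinite cardinal $\kappa$,
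\[\beth_2(\kappa)^+\rightarrow(\kappa^+)^3_\kappa.\]

\subsection{Useful definitions and observations}

In the first two observations, $c:[L]^3\to2$ is a colouring with no red set of size $4$.

\begin{obs}\label{link:obs}
If $z\in L$ and $T\subseteq L\setminus\{z\}$ are such that $c(x,y,z)=1$ for all $\{x,y\}\in[T]^2$, then $T$ is blue.
\end{obs}
\begin{proof}
A red triple from $T$ would form a red set of size $4$ together with $z$.
\end{proof}

\begin{obs}\label{blocks:obs}
Let $\kappa,\lambda,\lambda'$ be infinite cardinals with $\lambda\rightarrow(\kappa)^3_2$ and $\lambda'\rightarrow(\kappa)^3_2$. Let $K<H$ be subsets of $L$, one of type $\lambda$ and the other of type $(\lambda')^*$, and suppose that every triple from $K\cup H$ which meets both $K$ and $H$ is blue. Then there is a blue set of type $\kappa+\kappa^*$ or $\kappa^*+\kappa$.
\end{obs}
\begin{proof}
Shrink the two blocks to homogeneous sets of types $\kappa$ and $\kappa^*$. Neither of these can be red, so their union is blue.
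\end{proof}

The next definition resembles that of the canonised sets of \cite[\S1.3]{GSW}.

\begin{defn}\label{nested:defn}
Let $\lambda$ be an infinite cardinal. A sequence $\langle x_\xi:\xi<\lambda\rangle$ is \emph{nested} if for all $\xi<\xi'<\lambda$ we have $x_\xi<x_{\xi'}$ when $\xi$ is even and $x_\xi>x_{\xi'}$ when $\xi$ is odd. It is \emph{canonised} for a function $g$ on pairs if, for $\xi<\xi'$, the value $g(x_\xi,x_{\xi'})$ depends only on $\xi$.
\end{defn}

In a nested sequence the even terms increase, the odd terms decrease, and the even terms lie below the odd ones. Its range therefore has type $\lambda+\lambda^*$.

Call a subset of a linear order \emph{large} if it is not $\sigma$-scattered. Every large set contains a copy of $\eta$. If a large set is divided into countably many pieces then some piece is large; we use this fact without comment. The following lemma is proved by the condensation argument of \cite[proof of Theorem 1]{GSW}.

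\begin{lemma}\label{split:lemma}
Every large set $X$ has large subsets $X_0<X_1$.
\end{lemma}
\begin{proof}
For $x,y\in X$, put $x\sim y$ if the part of $X$ between $x$ and $y$ is $\sigma$-scattered. This is an equivalence relation whose classes are convex in $X$. A well-ordered or reverse well-ordered sum of scattered orders is scattered, and so the same closure holds for $\sigma$-scattered orders. Given a class $C$ and $x\in C$, a well-ordered cofinal subset of $C$ cuts the part of $C$ above $x$ into a well-ordered sum of $\sigma$-scattered sets. The part below $x$ is handled symmetrically, so $C$ is $\sigma$-scattered. As $X$ is large, it has at least three classes. Take pairwise inequivalent $x<y<z$, and let $X_0=X\cap(x,y)$ and $X_1=X\cap(y,z)$.
\end{proof}

\section{Negative relations}\label{negative:section}

This section shows that our positive results have the right scope. Its colourings are the usual ones obtained by comparing a linear order with a well-order, and Lemma \ref{peaks:lemma} is only a convenient form of the negative results of \cite{EMR}.

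Fix a linear order $L$ and a well-order $\prec$ of its underlying set. A triple $x<y<z$ is a \emph{peak} if $y$ is its $\prec$-greatest element, and a \emph{valley} if $y$ is its $\prec$-least element.

\begin{lemma}\label{peaks:lemma}
Let $T\subseteq L$ be non-empty.
\begin{enumerate}[(a)]
\item If $T$ contains no peak, its type is $\delta^*+\xi$ for some ordinals $\delta,\xi$.
\item If $T$ contains no valley, its type is $\beta+\gamma^*$ for some ordinals $\beta,\gamma$.
\item If $T$ contains neither, its type is an ordinal or a reverse ordinal.
\item If all triples from $T$ are peaks, or all are valleys, then $|T|\le3$. If each triple from $T$ is a peak or a valley, then $|T|\le4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m$ be the $\prec$-least point of $T$. If $T$ has no peak, then $m<y<z$ implies $y\prec z$, and $x<y<m$ implies $y\prec x$, for points of $T$. This gives (a). If $T$ also has no valley then $m$ is an endpoint of $T$, which gives (c).

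For (b), let $I$ be the set of $y\in T$ such that $x\prec y$ for all $x<y$ in $T$. The two orders agree on $I$. If $y\in T\setminus I$ and $z>y$ is in $T$, then $z\prec y$, since there is no valley; in particular $z\notin I$. So $T\setminus I$ is a final segment of $T$ on which the two orders are opposite.

For (d), if $w<x<y<z$ then the triples $\{w,x,y\}$ and $\{x,y,z\}$ cannot both be peaks, or both be valleys, as they would order $x$ and $y$ oppositely under $\prec$. Finally, any five distinct terms of a sequence include a monotone subsequence of length three \cite{ES}.
\end{proof}

\begin{prop}\label{necessary:prop}
If $(\dagger)$ holds for some linear order $L$, then the hypothesis of (1) or of (2) in Corollary \ref{trichotomy:cor} is satisfied.
\end{prop}
\begin{proof}
Suppose that the hypothesis of (1) fails. Choose $i$ such that $\T_i$ contains no ordinal and $j$ such that $\T_j$ contains no reverse ordinal. If $i\ne j$, give the triple $x<y<z$ colour $i$ when $x\prec y$ and colour $j$ otherwise. A set homogeneous in colour $i$ is well-ordered, and one homogeneous in colour $j$ is reverse well-ordered, so $(\dagger)$ fails. Hence $i=j$, and we may assume that $\T_0$ contains neither an ordinal nor a reverse ordinal.

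We now apply Lemma \ref{peaks:lemma} to four colourings, in each of which the triples not mentioned get colour $0$. If $\chi\ge3$, then colouring peaks $1$ and valleys $2$ refutes $(\dagger)$; so $\chi=2$. Colouring both peaks and valleys $1$ shows that $4\in\T_1$. Colouring just the valleys $1$ shows that $\T_0$ contains a type $\beta+\gamma^*$. Colouring just the peaks $1$ shows that $\T_0$ contains a type $\delta^*+\xi$.
\end{proof}

\begin{prop}\label{countable:prop}
If $L$ is countable then $L\nto\EMR$.
\end{prop}
\begin{proof}
Take $\prec$ of type at most $\omega$, and colour $x<y<z$ red if $x$ lies $\prec$-between $y$ and $z$. Given $w<x<y<z$, two of $x,y,z$ lie on the same $\prec$-side of $w$, and they form a blue triple with $w$. So there is no red set of size $4$.

Any infinite subset of $L$ is $\prec$-unbounded. In a copy of $\omega^*+\omega$, take any $y$, then $x<y$ with $y\prec x$, and then $z>y$ with $x\prec z$. In a copy of $\omega+\omega^*$, take $z$ in the upper half, then $x$ in the lower half with $z\prec x$, and then $y$ between them with $x\prec y$. In both cases $\{x,y,z\}$ is red.
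\end{proof}

\section{Orders which are not $\sigma$-scattered}\label{main:section}

The aim of this section is the following.

\mainthm*

We shall build a homogeneous set in two blocks, taking the left block from a countable set and the right block from a large set. The first tool is a system of ultrafilters which allows us to choose monotone or nested sequences in the countable set. Fix a linear order $L$. Copies of $\eta$ in $L$ carry their own order topology, and an \emph{interval} of such a copy $Q$ is a set $Q\cap(x,y)$ with $x<y$ in $Q$.

\begin{defn}\label{frame:defn}
A \emph{frame} is a set $Q\subseteq L$ of type $\eta$ together with a family $\U(Q)$ of ultrafilters $U_a^+,U_a^-$ on $Q$, for $a\in Q$, such that:
\begin{enumerate}[(a)]
\item $U_a^+$ contains every interval with left endpoint $a$, and $U_a^-$ contains every interval with right endpoint $a$;
\item whenever $Z\in V\in\U(Q)$, there is an open set $O\in V$ such that $Z\in U_a^+\cap U_a^-$ for all $a\in O$.
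\end{enumerate}
A subset of $Q$ is \emph{full} if it belongs to every member of $\U(Q)$.
\end{defn}

The members of $\U(Q)$ are non-principal by (a). We say that \emph{$V$-most} points have a property if the set of such points is in $V$. We shall mostly use (b) in this form:
\begin{equation}\label{idem:eq}
\text{if }Z\in V\in\U(Q),\text{ then $V$-most $a$ satisfy }a\in Z\text{ and }Z\in U_a^+\cap U_a^-.
\end{equation}
Restricting the ultrafilters makes any interval $Q'$ of $Q$ into a frame, which we call a \emph{subframe}. If $Z$ is full in $Q$ then $Z\cap Q'$ is full in $Q'$.

The existence proof uses a maximal filter of dense sets, a standard device from the theory of irresolvable spaces begun in \cite{Hewitt}.

\begin{lemma}\label{frame:lemma}
Every $Q\subseteq L$ of type $\eta$ can be made into a frame.
\end{lemma}
\begin{proof}
Let $\mathcal D$ be maximal among the filters on $Q$ which consist of dense sets. For $Z\subseteq Q$, let $o(Z)$ be the union of the intervals $I$ such that $I\cap D\subseteq Z$ for some $D\in\mathcal D$. Then $o(Z)$ is open, $o(\emptyset)=\emptyset$, $o(Z\cap Z')=o(Z)\cap o(Z')$, and $O\subseteq o(O)$ for open $O$.

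Moreover $o(Z)\cup o(Q\setminus Z)$ is dense. To see this, let $I$ be an interval. If $D\cap Z$ is dense in $I$ for every $D\in\mathcal D$, then $Z\cup(Q\setminus I)$ has dense intersection with every member of $\mathcal D$. It then belongs to $\mathcal D$ by maximality, and $I\subseteq o(Z)$. Otherwise some $D\cap Z$ misses a subinterval $J$ of $I$, and $J\subseteq o(Q\setminus Z)$.

For $a\in Q$ and a sign $\eps$, let $\mathcal O_a^\eps$ be a maximal filter of non-empty open sets containing the intervals which (a) prescribes for $U_a^\eps$. By maximality it contains all dense open sets, and whenever it contains a union of two open sets it contains one of them. Hence
\[U_a^\eps=\{Z\subseteq Q:o(Z)\in\mathcal O_a^\eps\}\]
is an ultrafilter extending $\mathcal O_a^\eps$, and (a) holds. For (b), given $Z\in U_a^\eps$ put $O=o(Z)$. Then $O\in\mathcal O_a^\eps\subseteq U_a^\eps$. For each $x\in O$, the open set $O$ lies in both $\mathcal O_x^+$ and $\mathcal O_x^-$, so $Z\in U_x^+\cap U_x^-$.
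\end{proof}

\begin{obs}\label{local:obs}
Let $Q$ be a frame, $B$ a large set and $k$ a finite set, and let $f_b:Q\to k$ for each $b\in B$. Then there are a subframe $Q'$, a large $B'\subseteq B$ and $i\in k$ such that $\{a\in Q':f_b(a)=i\}$ is full in $Q'$ for every $b\in B'$.
\end{obs}
\begin{proof}
Fix $V\in\U(Q)$. For each $b$, some fibre $f_b^{-1}\{i_b\}$ is in $V$. By Definition \ref{frame:defn}(b), its trace on some interval $I_b$ is full in $I_b$. There are only countably many possibilities for $(i_b,I_b)$.
\end{proof}

The second tool is a notion of size for sets of pairs, which we use to choose the right block.

\begin{defn}\label{rich:defn}
Let $P\subseteq[L]^2$ and let $\eps$ be a sign. An \emph{$\eps$-witness for $P$ in $X$} consists of a frame $Q\subseteq X$ and a large $Y\subseteq X$ such that, for every $y\in Y$, the point $y$ is on the $\eps$-side of every point of $Q$ and the set $\{a\in Q:\{a,y\}\in P\}$ is full.

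We say that $P$ is \emph{$\eps$-rich on} a large set $B$ if it has an $\eps$-witness in every large $X\subseteq B$. It is \emph{somewhere $\eps$-rich in} a set $B$ if it is $\eps$-rich on some large subset of $B$.
\end{defn}

A witness remains a witness if we pass to a subframe of $Q$ and a large subset of $Y$.

\begin{lemma}\label{rich:lemma}
Let $B$ be large and let $\eps$ be a sign.
\begin{enumerate}[(a)]
\item $[B]^2$ is $\eps$-rich on $B$. If $P$ is $\eps$-rich on $B$ and $X\subseteq B$ is large, then every set of pairs including $P\cap[X]^2$ is $\eps$-rich on $X$.
\item If $P_0\cup P_1$ is $\eps$-rich on $B$, then $P_0$ or $P_1$ is somewhere $\eps$-rich in $B$.
\item If $P$ is $\eps$-rich on $B$, then there are $b\in B$ and a large $X\subseteq B$ on the $\eps$-side of $b$ such that $\{b,x\}\in P$ for all $x\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion of (a) follows from Lemmas \ref{split:lemma} and \ref{frame:lemma}, and the second is immediate from the definition.

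For (b), suppose that $P_0$ is not $\eps$-rich on $B$, so that it has no $\eps$-witness in some large $X\subseteq B$. Let $X'\subseteq X$ be large and let $(Q,Y)$ be an $\eps$-witness for $P_0\cup P_1$ in $X'$. Apply Observation \ref{local:obs} to the functions $f_y$, for $y\in Y$, which record whether $\{a,y\}$ is in $P_0$, in $P_1\setminus P_0$, or in neither. The stable value cannot be the third, as $(Q,Y)$ is a witness. It cannot be the first, by the choice of $X$. So we obtain an $\eps$-witness for $P_1$ in $X'$, and $P_1$ is $\eps$-rich on $X$.

For (c), take an $\eps$-witness $(Q,Y)$ in $B$. For each $y\in Y$ choose $a_y\in Q$ with $\{a_y,y\}\in P$. The map $y\mapsto a_y$ takes a constant value $b$ on some large $X\subseteq Y$.
\end{proof}

\emph{From here until the proof of Theorem \ref{main:thm}, suppose that $c:[L]^3\to2$ has no red set of size $4$ and no blue set of type $\omega+\omega^*$ or $\omega^*+\omega$.} If $W$ is an ultrafilter on $Q\subseteq L$, we write $c(W,x,y)$, or equally $c(x,W,y)$, for the value of $c(a,x,y)$ at $W$-most $a$. We use this only when $x\ne y$ and $\{x,y\}\notin W$. Put
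\[\Red(W)=\{\{x,y\}\in[L\setminus Q]^2:c(W,x,y)=1\}.\]
A point $a\in Q$ is identified with its principal ultrafilter, so $\Red(a)$ is also defined.

The next lemma attempts to build a blue set and records the two ways in which the attempt can fail.

\begin{lemma}\label{fusion:lemma}
Let $Q$ be a frame, $B>Q$ a large set and $\eps$ a sign. Suppose that for every $b\in B$ the set
\[\{a\in Q:c(a,U_a^\eps,b)=0\}\]
is full, and let $P\subseteq[B]^2$ be $(-\eps)$-rich on $B$. Then one of the following holds.
\begin{enumerate}[(i)]
\item For some $V\in\U(Q)$, the set $P\cap\Red(V)$ is somewhere $(-\eps)$-rich in $B$.
\item There are a large $X\subseteq B$, a set $R\subseteq P$ which is $(-\eps)$-rich on $X$, an ultrafilter $V\in\U(Q)$ and sets $Z_x\in V$ for $x\in X$, such that for no $a\in Q$ is $R\setminus\Red(a)$ somewhere $(-\eps)$-rich in $\{x\in X:a\in Z_x\}$.
\end{enumerate}
\end{lemma}
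\begin{proof}
Suppose that both fail. In this proof ``rich'' means ``$(-\eps)$-rich''. A \emph{stem} is a pair $p=(A,V)$ with $A\subseteq Q$ finite and $V\in\U(Q)$. For $z\in Q$, let $p^\frown z=(A\cup\{z\},U_z^\eps)$. We make two definitions.
\begin{itemize}
\item A point $x\in B$ is \emph{$p$-good} if $c(a,a',x)=0$ for all distinct $a,a'\in A$, and $c(a,V,x)=0$ for all $a\in A$.
\item A pair $\{x,y\}\in[B]^2$ is \emph{$p$-good} if $c(a,x,y)=0$ for all $a\in A$, and $c(V,x,y)=0$.
\end{itemize}

\begin{claim}\label{good:claim}
Let $p=(A,V)$ be a stem. A $p$-good point or pair is $p^\frown z$-good for $V$-most $z$.
\end{claim}
\begin{claimproof}
For a $p$-good point $x$, the set $Z$ of all $z\in Q\setminus A$ with $c(a,z,x)=0$ for every $a\in A$ belongs to $V$. By \eqref{idem:eq} and the hypothesis of the lemma, $V$-most $z$ satisfy $z\in Z$, $Z\in U_z^\eps$ and $c(z,U_z^\eps,x)=0$. These conditions make $x$ good for $p^\frown z$. For a $p$-good pair $\{x,y\}$, apply \eqref{idem:eq} to $Z=\{z\in Q:c(z,x,y)=0\}$.
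\end{claimproof}

We recursively choose $a_n\in Q$, $b_n\in B$, stems $p_n=(\{a_j:j<n\},V_n)$, large sets $X_n\subseteq B$ and sets $R_n\subseteq P$, so that:
\begin{enumerate}[(1)]
\item $R_n$ is rich on $X_n$, and every pair in $R_n$ is $p_n$-good;
\item every $x\in X_n$ is on the $(-\eps)$-side of each $b_j$ with $j<n$, and all points and pairs from $\{b_0,\dots,b_{n-1},x\}$ are $p_n$-good.
\end{enumerate}
To begin, take any $V_0\in\U(Q)$ and let $R_0=P\setminus\Red(V_0)$. Since (i) fails, Lemma \ref{rich:lemma}(b) gives a large $X_0\subseteq B$ on which $R_0$ is rich. All points of $B$ are $p_0$-good.

Suppose that $p_n$, $X_n$ and $R_n$ are given. By Lemma \ref{rich:lemma}(c), there are $b_n\in X_n$ and a large $X\subseteq X_n$ on the $(-\eps)$-side of $b_n$ with $\{b_n,x\}\in R_n$ for all $x\in X$. By (1) and (2), for each $x\in X$ all points and pairs from $\{b_0,\dots,b_n,x\}$ are $p_n$-good. Let $Z_x$ be the set of $z\in Q$ such that all of them are $p_n{}^\frown z$-good and, if $n>0$, such that $z$ is on the $\eps$-side of $a_{n-1}$. Then $Z_x\in V_n$, by Claim \ref{good:claim} and the fact that $V_n=U_{a_{n-1}}^\eps$ for $n>0$.

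Since (ii) fails, there is $a_n\in Q$ such that $R_n\setminus\Red(a_n)$ is rich on a large set $X'\subseteq\{x\in X:a_n\in Z_x\}$. Let $p_{n+1}=p_n{}^\frown a_n$ and
\[R_{n+1}=R_n\setminus\bigl(\Red(a_n)\cup\Red(U_{a_n}^\eps)\bigr).\]
Since (i) fails, Lemma \ref{rich:lemma}(b) gives a large $X_{n+1}\subseteq X'$ on which $R_{n+1}$ is rich. Condition (1) holds at $n+1$ by the definition of $R_{n+1}$, and (2) holds because $a_n\in Z_x$ for all $x\in X_{n+1}$.

Let $K=\{a_n:n<\omega\}$ and $H=\{b_n:n<\omega\}$. Then $K<H$, and the two sequences are strictly monotone in opposite directions. By (2), every triple from $K\cup H$ meeting both sets is blue. Ramsey's theorem and Observation \ref{blocks:obs} now give a blue set of type $\omega+\omega^*$ or $\omega^*+\omega$, a contradiction.
\end{proof}

We apply this lemma twice. The first application, with $\eps=+$, shows that its hypothesis can always be arranged for $\eps=-$.

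\begin{lemma}\label{descending:lemma}
Let $Q$ be a frame and let $B>Q$ be large. Then there are a subframe $Q'$ and a large $B'\subseteq B$ such that $\{a\in Q':c(a,U_a^-,b)=0\}$ is full in $Q'$ for every $b\in B'$.
\end{lemma}
\begin{proof}
By Observation \ref{local:obs} we may shrink $Q$ and $B$ so that, for some $i_+,i_-<2$, the set
\[S_b=\{a\in Q:c(a,U_a^+,b)=i_+\text{ and }c(a,U_a^-,b)=i_-\}\]
is full for every $b\in B$. It remains to rule out $i_-=1$.

\begin{claim}
$(i_+,i_-)\ne(1,1)$.
\end{claim}
\begin{claimproof}
Suppose otherwise, and fix $b\in B$. Let $\eps_n$ be $+$ for even $n$ and $-$ for odd $n$. We choose points $a_n$ and sets $Z_n\subseteq S_b$ with $a_n\in Z_n$ and $Z_n\in U_{a_n}^+\cap U_{a_n}^-$. Start with $Z_0=S_b$ and any $a_0\in S_b$. Given $a_n$ and $Z_n$, the set
\[Z_{n+1}=\{z\in Z_n:z\text{ is on the $\eps_n$-side of }a_n\text{ and }c(a_n,z,b)=1\}\]
belongs to $U_{a_n}^{\eps_n}$, so \eqref{idem:eq} provides a suitable $a_{n+1}$. The resulting sequence is nested, and $c(a_m,a_n,b)=1$ for all $m<n$. By Observation \ref{link:obs} its range is a blue set of type $\omega+\omega^*$, a contradiction.
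\end{claimproof}

\begin{claim}
$(i_+,i_-)\ne(0,1)$.
\end{claim}
\begin{claimproof}
Suppose otherwise. We first note the following.
\begin{equation}\label{redpair:eq}
\begin{gathered}
\text{If }Z\in V\in\U(Q)\text{ and }x,y\in B\text{ (possibly equal), then}\\
\text{there are distinct }a,a'\in Z\text{ with }c(a,a',x)=c(a,a',y)=1.
\end{gathered}
\end{equation}
Indeed, by \eqref{idem:eq} there is $a\in Z\cap S_x\cap S_y$ with $Z\in U_a^-$, and then $U_a^-$-most $a'$ will do.

Lemma \ref{fusion:lemma} applies with $\eps=+$ and $P=[B]^2$. We show that both of its alternatives fail. Suppose that $\{x,y\}\in P\cap\Red(V)$ for some $V\in\U(Q)$. Then \eqref{redpair:eq}, applied to $Z=\{a\in Q:c(a,x,y)=1\}$, gives a red set $\{a,a',x,y\}$. So $P\cap\Red(V)$ is empty, and (i) fails.

Now suppose that $X$, $R$, $V$ and the sets $Z_x$ are as in (ii). For each $x\in X$, use \eqref{redpair:eq} to choose distinct $a_x,a'_x\in Z_x$ with $c(a_x,a'_x,x)=1$. On some large $X'\subseteq X$ these take constant values $a,a'$. No pair from $X'$ lies in $\Red(a)\cap\Red(a')$, since it would form a red set with $a$ and $a'$. Thus
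\[R\cap[X']^2\subseteq(R\setminus\Red(a))\cup(R\setminus\Red(a')).\]
By Lemma \ref{rich:lemma}(a) and (b), one of the two sets on the right is somewhere $(-)$-rich in $X'$. As $a,a'\in Z_x$ for all $x\in X'$, this contradicts (ii).
\end{claimproof}

The two claims give $i_-=0$, as required.
\end{proof}

The second application, with $\eps=-$, produces red triples inside any rich set of pairs.

\begin{lemma}\label{step:lemma}
Let $P$ be $(+)$-rich on a large set $B$. Then there are a set $Q\subseteq B$, an ultrafilter $W$ on $Q$ (possibly principal) and a large $X\subseteq B$ with $Q<X$, such that:
\begin{enumerate}[(a)]
\item for every $x\in X$, we have $\{a,x\}\in P$ for $W$-most $a$;
\item $P\cap\Red(W)$ is $(+)$-rich on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a $(+)$-witness $(Q,Y)$ for $P$ in $B$. After shrinking it by Lemma \ref{descending:lemma}, we may apply Lemma \ref{fusion:lemma} to $Q$, $Y$ and $P\cap[Y]^2$, with $\eps=-$.

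If alternative (i) holds for $V$, let $W=V$ and let $X\subseteq Y$ be a large set on which $P\cap\Red(V)$ is $(+)$-rich. Then (a) holds because $(Q,Y)$ is a witness.

Otherwise (ii) holds, say for $X_0\subseteq Y$, $R$, $V$ and the sets $Z_x$. Since $(Q,Y)$ is a witness, for each $x\in X_0$ there is $a_x\in Z_x$ with $\{a_x,x\}\in P$. On some large $X_1\subseteq X_0$ the point $a_x$ has a constant value $a$. By (ii), $R\setminus\Red(a)$ is not somewhere $(+)$-rich in $X_1$. So by Lemma \ref{rich:lemma}, $R\cap\Red(a)$ is $(+)$-rich on some large $X\subseteq X_1$. Let $W$ be the principal ultrafilter at $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:thm}]
Let $L$ be large, and suppose that $c$ is a counterexample, as above. Apply Lemma \ref{step:lemma} to $[L]^2$ and $L$. This gives an ultrafilter $W_0$ on a set $Q_0$ and a large $X_0>Q_0$ on which $\Red(W_0)$ is $(+)$-rich. Apply the lemma again, now to $\Red(W_0)$ and $X_0$, to obtain $Q_1\subseteq X_0$, $W_1$ and $X_1$.

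By (b) of that lemma, there is a pair $\{x,y\}\subseteq X_1$ in $\Red(W_0)\cap\Red(W_1)$. Using also (a), we find $a_1\in Q_1$ such that $c(a_1,x,y)=1$ and both $\{a_1,x\}$ and $\{a_1,y\}$ are in $\Red(W_0)$. All three pairs from $\{a_1,x,y\}$ now lie in $\Red(W_0)$. Hence $\{a_0,a_1,x,y\}$ is red for $W_0$-most $a_0$. This contradiction proves the first assertion.

By a theorem of Hausdorff, every uncountable scattered order embeds $\omega_1$ or $\omega_1^*$; see \cite[Chapter 5]{Ro}. So an uncountable order embedding neither is not $\sigma$-scattered. The second assertion follows from this and Proposition \ref{countable:prop}.
\end{proof}

For the real line, Choice can be eliminated afterwards.

\begin{prop}[\s{ZF}]\label{zf:prop}
Both $\langle{}^\omega2,\lex\rangle$ and $\R$ satisfy the relation of Theorem \ref{main:thm}.
\end{prop}
\begin{proof}
The first order embeds in the second, so it suffices to consider a colouring of $[{}^\omega2]^3$. Let $E$ be its set of red triples, and let $M$ be the inner model of sets constructible relative to $E$. Then $M$ satisfies \s{ZFC} and $E\cap M\in M$. By Theorem \ref{main:thm} in $M$, there is a homogeneous subset of ${}^\omega2\cap M$ of one of the required kinds. Its order type and its homogeneity are preserved on passing to the universe.
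\end{proof}

\section{Sums of a cardinal and its reverse}\label{higher:section}

With more room available, we can canonise a whole block at once, and the recursion of \S\ref{main:section} is not needed.

\higherthm*

For an infinite cardinal $\chi$, let $\theta(\chi)$ be the least cardinal $\theta$ with $2^\theta>2^\chi$, and write $L_\chi=\langle{}^{\theta(\chi)}2,\lex\rangle$. Then
\[\theta(\chi)\le2^\chi,\qquad |{}^{<\theta(\chi)}2|\le2^\chi,\qquad 2^\chi<|L_\chi|\le2^{2^\chi}.\]
The following lemma is a two-sided form of the ramification argument of \cite{ER}. Related results for pairs from $\eta_\alpha$-sets are proved under \s{GCH} in \cite{EMR}.

\begin{lemma}\label{canon:lemma}
Let $X\subseteq L_\chi$ with $|X|>2^\chi$, and let $g$ be a function on $[X]^2$ with at most $\chi$ values. Then there are subsets $H_+<H_-$ of $X$, of types $\chi^+$ and $(\chi^+)^*$ respectively, and values $i_+,i_-$ such that:
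\begin{enumerate}[(a)]
\item $g$ is constantly $i_\eps$ on $[H_\eps]^2$, for each sign $\eps$;
\item $g$ takes only the values $i_+$ and $i_-$ on $[H_+\cup H_-]^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
It is enough to find a nested sequence $\langle x_\xi:\xi<\chi^+\rangle$ in $X$ which is canonised for $g$. For then the common value of $g(x_\xi,x_{\xi'})$, for $\xi'>\xi$, equals some $i_+$ for $\chi^+$ many even $\xi$ and some $i_-$ for $\chi^+$ many odd $\xi$. The corresponding terms form $H_+$ and $H_-$.

Put $\mu=2^\chi$. For each $Y\subseteq X$ choose $D(Y)\subseteq Y$ of size at most $\mu$ which contains any endpoints of $Y$ and meets every set $[s]$ that meets $Y$.

\begin{claim}\label{twosided:claim}
If $y\in Y\setminus D(Y)$, then $D(Y)$ has points on both sides of $y$.
\end{claim}
\begin{claimproof}
As $y$ is not an endpoint, there is $y'<y$ in $Y$. The set $[\Delta(y',y)^\frown\langle0\rangle]$ contains $y'$ and lies entirely below $y$, so $D(Y)$ has a point below $y$. The other side is symmetric.
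\end{claimproof}

For $E\subseteq X$ with $|E|\le\chi$ and $b\in X\setminus E$, let $Y(E,b)$ be the set of $y\in X\setminus E$ such that, for every $x\in E$,
\[(x<y\iff x<b)\quad\text{and}\quad g(x,y)=g(x,b).\]
For fixed $E$ there are at most $\mu$ sets of this form. Also $\mu^\chi=\mu$ and $\chi^+\le\mu$. So by closing off in $\chi^+$ steps we obtain $N\subseteq X$ with $|N|\le\mu$ such that $D(Y(E,b))\subseteq N$ whenever $E\subseteq N$, $|E|\le\chi$ and $b\in X\setminus E$.

Fix $b\in X\setminus N$. Suppose that $\xi<\chi^+$ and that $x_\upsilon\in N$ has been chosen for each $\upsilon<\xi$. Let $Y=Y(\{x_\upsilon:\upsilon<\xi\},b)$. Then $b\in Y$ and $D(Y)\subseteq N$. By Claim \ref{twosided:claim} we can choose $x_\xi\in D(Y)$ below $b$ if $\xi$ is even, and above $b$ if $\xi$ is odd. For $\upsilon<\xi$, the point $x_\xi$ is on the same side of $x_\upsilon$ as $b$ is, and $g(x_\upsilon,x_\xi)=g(x_\upsilon,b)$. So the sequence is nested and canonised.
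\end{proof}

\begin{proof}[Proof of Theorem \ref{higher:thm}]
Let $\chi_0=\beth_2(\kappa)$ and $\chi_1=\beth_5(\kappa)$. As $\theta(\chi_0)$ and $\theta(\chi_1)$ are at most $\alpha$, the order $\langle{}^\alpha2,\lex\rangle$ contains a copy $A$ of $L_{\chi_0}$ inside $[\langle0\rangle]$ and a copy $B$ of $L_{\chi_1}$ inside $[\langle1\rangle]$. Thus $A<B$ and $2^{|A|}\le\chi_1$. Suppose that $c:[A\cup B]^3\to2$ has no red set of size $4$ and no blue set of type $\kappa+\kappa^*$. We shall find blocks to which Observation \ref{blocks:obs} applies, which suffices.

Each $b\in B$ induces a colouring $\{a,a'\}\mapsto c(a,a',b)$ of $[A]^2$, and there are at most $\chi_1$ such colourings. So there are $d:[A]^2\to2$ and $B'\subseteq B$ with $|B'|>2^{\chi_1}$ such that
\[c(a,a',b)=d(a,a')\quad\text{for all }\{a,a'\}\in[A]^2\text{ and }b\in B'.\]
For $\{b,b'\}\in[B']^2$ let
\[g(b,b')=\{a\in A:c(a,b,b')=1\}.\]
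Apply Lemma \ref{canon:lemma} to $g$. We obtain $H_+<H_-$ in $B'$, with associated values $S_+,S_-\subseteq A$. These have two properties.
\begin{enumerate}[(1)]
\item \emph{$S_+$ and $S_-$ are disjoint.} A point in both would form a red triple with every pair from $H_+\cup H_-$. That set would then be blue by Observation \ref{link:obs}, but it embeds $\kappa+\kappa^*$.
\item \emph{$d$ is constantly $0$ on $[S_\eps]^2$, for each sign $\eps$.} If $a,a'\in S_\eps$ had $d(a,a')=1$, then $\{a,a',b,b'\}$ would be red for any distinct $b,b'\in H_\eps$.
\end{enumerate}

One of the three sets $S_+$, $S_-$ and $A\setminus(S_+\cup S_-)$ has size greater than $2^{\chi_0}$; call it $A'$. Apply Lemma \ref{canon:lemma} to $d$ on $[A']^2$, obtaining $K_+<K_-$ in $A'$ with values $i_+,i_-$. We claim that there is a sign $\eps$ with
\[i_\eps=0\quad\text{and}\quad K_\eps\cap S_{-\eps}=\emptyset.\]
If $A'=S_\eps$ for some $\eps$, then this $\eps$ works by (1) and (2). Otherwise $A'$ misses both $S_+$ and $S_-$, and we only need $i_+=0$ or $i_-=0$. If both were $1$, then any $b\in B'$ would form a red triple with every pair from $K_+\cup K_-$. That set would then be blue by Observation \ref{link:obs}, but it too embeds $\kappa+\kappa^*$.

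For such an $\eps$, consider the blocks $K_\eps<H_{-\eps}$. A triple with two points in $K_\eps$ and one in $H_{-\eps}$ has colour $i_\eps=0$. A triple with one point in $K_\eps$ and two in $H_{-\eps}$ is blue because $K_\eps$ misses $S_{-\eps}$. One block is ordered as a cardinal and the other as the reverse of a cardinal, and both have size at least $\beth_2(\kappa)^+$. By the Erd\H{o}s--Rado theorem and Observation \ref{blocks:obs}, there is a blue set of type $\kappa+\kappa^*$ or $\kappa^*+\kappa$.
\end{proof}

\section{Summary and further work}

\subsection{The trichotomy}

Combining \S\ref{negative:section} and \S\ref{higher:section} gives the classification announced in the introduction.

\trichotomy*
\begin{proof}
For (1), suppose by symmetry that each $\T_i$ contains an ordinal $\beta_i$. If $\kappa$ is an infinite cardinal which is at least $\chi$ and at least every $\beta_i$, then $L=\beth_2(\kappa)^+$ satisfies $(\dagger)$ by the Erd\H{o}s--Rado theorem.

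For (2), let $\kappa$ be an infinite cardinal above $\beta,\gamma,\delta$ and $\xi$. Then $\kappa+\kappa^*$ embeds $\beta+\gamma^*$ and $\kappa^*+\kappa$ embeds $\delta^*+\xi$, so Theorem \ref{higher:thm} applies.

Part (3) is Proposition \ref{necessary:prop}.
\end{proof}

\subsection{Open questions}

Theorem \ref{main:thm} and Proposition \ref{countable:prop} leave only the uncountable $\sigma$-scattered orders undecided. Some of these, the ordinals for instance, fail the relation.

\begin{q}
Which $\sigma$-scattered orders $L$ satisfy $L\rightarrow\EMR$?
\end{q}

We have not tried to optimise the bound $\beth_6(\kappa)$ in Theorem \ref{higher:thm}. For $\kappa=\omega$, Theorem \ref{main:thm} shows that $\alpha=\omega$ is already enough.

\begin{q}
Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. Does
\[\langle{}^\kappa2,\lex\rangle\rightarrow(\kappa+\kappa^*\vee\kappa^*+\kappa,\,4)^3\]
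hold?
\end{q}

Finally, the proofs above make essential use of the exponent being $3$.

\begin{problem}
Find the analogue of Corollary \ref{trichotomy:cor} for each finite exponent $r\ge4$.
\end{problem}

\end{document}
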